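# The depth of binomial edge ideals: an exact formula, connected domination, and depth six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the local cohomology Hilbert series of a binomial edge ideal from the ways in which sets of vertices can be connected in the graph. For a connected non-complete graph we deduce that $\operatorname{depth}S/J_G\ge f(G)+\gamma_c(G)+1$, where $f$ counts free vertices and $\gamma_c$ is the connected domination number. This improves the known bound $f(G)+\operatorname{diam}(G)$ and is asymptotically exact for almost all graphs. We also classify the graphs of depth six. We show that six is the largest depth for which a classification independent of the field exists.

## 1. Introduction

Let $G$ be a simple graph on $V=[n]$, let $\mathbb K$ be a field, and let $S=\mathbb K[x_i,y_i:i\in V]$. The binomial edge ideal of $G$ is $J_G=(x_iy_j-x_jy_i: ij\in E(G))$.

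A vertex is *free* if its neighbours form a clique, and $f(G)$ is the number of free vertices. A *connected dominating set* (CDS) is a nonempty set $D\subseteq V$ such that $G[D]$ is connected and every vertex outside $D$ has a neighbour in $D$. The least size of a CDS is $\gamma_c(G)$.

### Previous results

For connected non-complete $G$ with vertex connectivity $\kappa(G)$, the best general bounds we know of (see [HS2]) are
$$\max\{4,\ f(G)+\operatorname{diam}(G)\}\le \operatorname{depth}S/J_G\le n+2-\kappa(G).$$
The lower bounds are due to Rouzbahani Malayeri, Saeedi Madani and Kiani [RSK1, RSK2]. The upper bound is due to Banerjee and Núñez-Betancourt [BN]. Anuvinda, Mehta and Saha extended the diameter bound to generalized binomial edge ideals and improved it for certain corona-type graphs [AMS1, AMS2].

Graphs of depth 4 and 5 were classified in [RSK1] and [RSK2]. Those proofs use Àlvarez Montaner's formula [A], which expresses local cohomology through a recursively constructed poset of prime ideals. Hibi and Saeedi Madani [HS1] pose depth 6 as the next problem. Whether the projective dimension or the regularity of $J_G$ can depend on the characteristic is recorded as unknown in [BMSW].

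### New results

**Theorem 1.** Let $G$ be connected and non-complete. Over every field,
$$\operatorname{depth}S/J_G\ \ge\ f(G)+\gamma_c(G)+1.$$
If $f(G)\le1$, then $\operatorname{depth}S/J_G\ge f(G)+\gamma_c(G)+2$.

Any two vertices are joined by a path whose interior lies in a given CDS, so $\operatorname{diam}(G)\le\gamma_c(G)+1$. Thus Theorem 1 implies the bound of [RSK2]. Disconnected graphs are covered by additivity of depth over components.

Theorem 1 is sharp for every value of $f(G)$, and equality holds for all trees and cycles to which it applies (Section 5). It is also asymptotically exact for almost all graphs.

**Theorem 2.** For the random graph $G=G(n,1/2)$, with probability tending to $1$ and simultaneously over all fields,
$$\log_2n-O(\log\log n)\le\gamma_c(G)+2\le\operatorname{depth}S/J_G\le\log_2n+O(\sqrt{\log n}).$$

By contrast, $f(G)+\operatorname{diam}(G)=2$ for almost all graphs.

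To state the classification, let $U\subsetneq V$ and let $Q_1,\dots,Q_c$ be the components of $G[U]$. For $I\subseteq[c]$, let $Z_I$ be the set of vertices outside $U$ that have a neighbour in $Q_i$ exactly for $i\in I$. We write $Z_1$, $Z_{12}$, and so on. Two sets are *complete* to each other if all edges between them are in $G$; this is vacuous if one of them is empty. We define four types of sets $U$, each with a *value*.

- **Type I, value $|U|+2$.** We have $c\ge2$, and every vertex outside $U$ has a neighbour in every $Q_i$.
- **Type II, value $|U|+3$.** We have $c=2$ and $Z_\emptyset=\emptyset$, and $Z_1,Z_2$ are nonempty and complete to each other.
- **Type III, value 6.** We have $|U|=c=3$. For some numbering, $Z_\emptyset=Z_1=Z_2=\emptyset$, $Z_{12}\ne\emptyset$, and $Z_3$ is complete to $Z_{12}$.
- **Type IV, value 6.** We have $|U|=c=2$. Let $M$ be the bipartite graph of non-edges of $G$ between $Z_1$ and $Z_2$. Let $q$ count the components of $M$ that contain an edge and whose vertex set is complete to $Z_\emptyset$. We require $q\ge1$ if $Z_\emptyset\neq\emptyset$, and $q\ge2$ if $Z_\emptyset=\emptyset$.

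**Theorem 3.** Let $G$ be any graph, with $c(G)$ components. Let $\nu$ be the minimum of $n+c(G)$ and the values of all sets of types I–IV. Over every field,
$$\min\{\operatorname{depth}S/J_G,\,7\}=\min\{\nu,\,7\}.$$
In particular, for $n\ge6$ we have $\operatorname{depth}S/J_G=6$ if and only if both of the following hold:

1. $G$ has a 4-set of type I, a 3-set of type II, or a set of type III or IV.
2. $G$ has no set of type I of size at most 3, and no 2-set of type II.

No such theorem exists for any larger depth.

**Theorem 4.** For every $d\ge7$, every prime $p$ and every $m$, there is a connected graph $G$ with $\operatorname{depth}S/J_G=d$ in characteristic $p$ and $\operatorname{depth}S/J_G\ge m$ in every other characteristic. There is also a graph for which $\operatorname{reg}S/J_G$ depends on the characteristic.

All four results follow from an exact formula, Theorem 5. The use of domination to bound depth is inspired by work on monomial edge ideals, such as [DS]. Connected domination was related to a different invariant of $J_G$, the v-number, in [JS].

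## 2. An exact formula

### Cohomology of set families

We write $A+v$ for $A\cup\{v\}$. A family $\mathcal F$ of subsets of a finite ordered set is *convex* if $A\subseteq B\subseteq C$ and $A,C\in\mathcal F$ imply $B\in\mathcal F$. Its cochain complex over $\mathbb K$ has as basis the exterior monomials $e_A$, $A\in\mathcal F$, placed in degree $|A|$, with
$$\delta e_A=\sum_{v\notin A,\ A+v\in\mathcal F}e_v\wedge e_A .$$
Convexity gives $\delta^2=0$. We denote the cohomology by $H^k(\mathcal F)$. **For a simplicial complex $\Delta$, this convention gives $H^k(\Delta)=\widetilde H^{k-1}(\Delta;\mathbb K)$.**

We use three elementary facts.

- If $\mathcal F'$ is upward closed in $\mathcal F$, it spans a subcomplex. Hence there is a long exact sequence
$$\cdots\to H^k(\mathcal F')\to H^k(\mathcal F)\to H^k(\mathcal F\setminus\mathcal F')\to H^{k+1}(\mathcal F')\to\cdots.\tag{1}$$
- The complex of a product of families on disjoint ground sets is the tensor product of their complexes.
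- If $\mathcal F$ is invariant under *toggling* some element $v$, that is, under $A\mapsto A\triangle\{v\}$, then $\mathcal F$ is acyclic.

### The formula

For $U\subseteq W\subseteq V$, let $\pi_U(W)$ be the partition of $U$ induced by the components of $G[W]$. It becomes coarser as $W$ grows. So for each partition $\pi$ of $U$, the family
$$\mathcal F_G(U,\pi)=\{W: U\subseteq W\subseteq V,\ \pi_U(W)=\pi\}$$
is convex. Call $(U,\pi,k)$ a **witness** for $G$ if $H^k(\mathcal F_G(U,\pi))\ne0$. Its **weight** is $k+|\pi|$, where $|\pi|$ is the number of blocks.

**Theorem 5.** Put $z=t/(1-t)$. For every graph $G$ and every $i$,
$$\sum_j\dim H^i_{\mathfrak m}(S/J_G)_{-j}\,t^j=\sum_{U,\pi}\dim H^{i-|\pi|}(\mathcal F_G(U,\pi))\;z^{|U|}\prod_{B\in\pi}\bigl(|B|z+|B|-1\bigr).$$
Consequently:

1. $\operatorname{depth}S/J_G$ is the least weight of a witness.
2. $\operatorname{reg}S/J_G$ is the maximum of $k-|U|+\#\{B\in\pi:|B|\ge2\}$ over all witnesses $(U,\pi,k)$.

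*Proof.* We may extend scalars and assume $\mathbb K$ is infinite. We use three known results.

- Conca, De Negri and Gorla [CDG, Theorem 2.1]: after a linear change of coordinates, $J_G$ has an initial ideal generated by the monomials $x_ax_by_{v_1}\cdots y_{v_r}$, where $a,v_1,\dots,v_r,b$ is a path in $G$ and $r\ge0$.
- Conca and Varbaro [CV, Theorem 1.3]: if a homogeneous ideal $I$ has a squarefree initial ideal $I'$, then $H^i_{\mathfrak m}(S/I)$ and $H^i_{\mathfrak m}(S/I')$ have the same Hilbert function for all $i$.
- Hochster's formula [BH, Theorem 5.3.8]: for a simplicial complex $\Gamma$, with $\Gamma_{\supseteq F}$ the family of faces containing $F$,
$$\sum_j\dim H^i_{\mathfrak m}(\mathbb K[\Gamma])_{-j}\,t^j=\sum_{F\in\Gamma}\dim H^i(\Gamma_{\supseteq F})\,z^{|F|}.\tag{2}$$

It therefore suffices to evaluate (2) for the following complex $\Gamma$. Its faces are the pairs $(X,Y)$ of subsets of $V$, recording the $x$- and $y$-variables, such that no two distinct vertices of $X$ are joined by a path with interior in $Y$. Fix a face $F=(X,U)$.

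*Step 1: reduction to $X'\subseteq U$.* If $v\in X'$, toggling $v$ in $Y'$ does not affect whether $(X',Y')\in\Gamma$. Indeed, a forbidden path with $v$ in its interior can be cut at $v$. Thus $\Gamma_{\supseteq F}$ is acyclic unless $X\subseteq U$, which we now assume.

The faces $(X',Y')\supseteq F$ with $X'\not\subseteq U$ form an upward closed family. Filter its complex by $|X'|$. Each graded piece is a direct sum over $X'$, and each summand is acyclic, by toggling in $Y'$ a vertex of $X'\setminus U$. By (1), $H^*(\Gamma_{\supseteq F})\cong H^*(\mathcal E)$, where
$$\mathcal E=\{(X',W):X\subseteq X'\subseteq U\subseteq W,\ \ |X'\cap B|\le1\text{ for all }B\in\pi_U(W)\}.$$

*Step 2: splitting by partitions.* For a partition $\pi$ of $U$, let $\mathcal T(\pi,X)$ consist of the sets $X'$ such that

- $X\subseteq X'\subseteq U$,
- $X'$ meets every block of $\pi$ exactly once, and
- $\min B\notin X'$ for every block $B$ disjoint from $X$.

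Let $\mathcal E'=\{(X',W)\in\mathcal E:X'\in\mathcal T(\pi_U(W),X)\}$. If $(X',W)\in\mathcal E'$ is contained in $(X'',W')\in\mathcal E$, then
$$|\pi_U(W)|=|X'|\le|X''|\le|\pi_U(W')|\le|\pi_U(W)|.$$
Hence $X''=X'$ and $\pi_U(W')=\pi_U(W)$. So $\mathcal E'$ spans a subcomplex. This subcomplex is the direct sum, over all $\pi$ and all $X'\in\mathcal T(\pi,X)$, of the complexes of $\mathcal F_G(U,\pi)$ with degrees raised by $|\pi|$.

We claim that its inclusion is a quasi-isomorphism. Filter both complexes by $|W|$. It is then enough to compare them for a fixed $W$. If $X$ meets a block of $\pi_U(W)$ twice, both are zero. Otherwise the complex coming from $\mathcal E$ is a tensor product over the blocks $B$:

- A block meeting $X$ contributes a one-dimensional complex.
- A block disjoint from $X$ contributes $\mathbb K\to\mathbb K^B$, $1\mapsto\sum_{b\in B}e_b$. Its cohomology has basis $e_b$, $b\ne\min B$.

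So $\mathcal T(\pi_U(W),X)$ gives a basis of the cohomology, which proves the claim. We conclude that
$$\dim H^i(\Gamma_{\supseteq F})=\sum_\pi|\mathcal T(\pi,X)|\,\dim H^{i-|\pi|}(\mathcal F_G(U,\pi)).$$

*Step 3: summation.* Counting block by block,
$$\sum_{X\subseteq U}|\mathcal T(\pi,X)|\,z^{|X|}=\prod_{B\in\pi}(|B|z+|B|-1).$$
Substituting in (2) gives the formula. The series attached to $(U,\pi)$ is nonzero and has nonnegative coefficients. Its order in $t$ is $|U|$ plus the number of singleton blocks. Both consequences follow. ∎

**Lemma 6.** Let $(U,\pi,k)$ be a witness.

1. $U$ contains every free vertex.
2. If $U\ne V$, then $G[U]$ has at least two components.

Moreover, there is exactly one witness with $U=V$, and its weight is $n+c(G)$.

*Proof.* A path with a free vertex $v$ in its interior can bypass $v$. So if $v\notin U$, the family $\mathcal F_G(U,\pi)$ is invariant under toggling $v$, and is acyclic.

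If $G[U]$ is empty or connected, the nonempty family $\mathcal F_G(U,\pi)$ consists of all supersets of $U$. It is then acyclic unless $U=V$.

For $U=V$, the only nonempty family is $\{V\}$, with $\pi$ the partition into components. ∎

## 3. Connected domination

**Proposition 7.** Let $G$ be connected, and let $(U,\pi,k)$ be a witness of weight $w$.

**(a)** For every $r\in V$, some CDS of size at most $w-1$ contains $U+r$.

**(b)** If $U\ne V$, every component $Q$ of $G[U]$ is contained in a CDS of size at most $w-2$.

*Proof.* We prove both statements by induction on $|V|+|V\setminus U|+|\pi|$. If $U=V$, then $w=n+1$ and the set $V$ proves (a).

Let $U\neq V$. Fix $r\in V$ and a component $Q$ of $G[U]$. Let $\partial Q$ be the set of vertices outside $Q$ with a neighbour in $Q$. It is nonempty and disjoint from $U$.

Since $\mathcal F_G(U,\pi)\neq\emptyset$, the set $Q$ lies in one block of $\pi$. For $v\in\partial Q$, let $\pi+v$ be obtained by adding $v$ to that block. The members of $\mathcal F_G(U,\pi)$ that contain $v$ form $\mathcal F_G(U+v,\pi+v)$. The others form $\mathcal F_{G-v}(U,\pi)$. By (1), either $(U+v,\pi+v,k)$ is a witness for $G$, or $(U,\pi,k)$ is a witness for $G-v$.

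Suppose the first alternative holds for some $v$. The weight is still $w$, so induction gives (a). It also gives (b), unless $U+v=V$. In that case $w=n+1$, and deleting from $V$ a vertex at maximum distance from $Q$ leaves a CDS of size $w-2$ containing $Q$.

We may therefore assume that $(U,\pi,k)$ is a witness for $G-v$ for every $v\in\partial Q$.

**Case 1: $|\partial Q|\ge2$.** A shortest path from $r$ to $Q$ contains at most one vertex of $\partial Q$. Choose $v\in\partial Q$ off this path. Let $G_1,\dots,G_s$ be the components of $G-v$, where $G_1$ contains $Q$ and $r$.

Each block of $\pi$ lies in one $G_i$. So $\mathcal F_{G-v}(U,\pi)$ is the product of the families $\mathcal F_{G_i}(U_i,\pi_i)$, where $U_i$ and $\pi_i$ are the restrictions to $G_i$. The Künneth formula gives witnesses $(U_i,\pi_i,k_i)$ for $G_i$ whose weights $w_i$ sum to $w$. Also $U_1\ne V(G_1)$, because $G_1$ contains $\partial Q\setminus\{v\}$.

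For $i\ge2$, part (a) gives a CDS $D_i$ of $G_i$ that contains $U_i$ and a neighbour of $v$, with $|D_i|\le w_i-1$. Put $E=\emptyset$ if $s=1$, and $E=\{v\}\cup D_2\cup\dots\cup D_s$ otherwise. In both cases $|E|\le w-w_1$.

Since $v$ has a neighbour in $Q$, the set $D_1\cup E$ is a CDS of $G$ whenever $D_1$ is a CDS of $G_1$ containing $Q$. Choosing $D_1$ by (a) or (b) for $G_1$ proves (a) or (b) for $G$.

**Case 2: $\partial Q=\{v\}$.** Now $Q$ is a component of $G-v$. Since $\mathcal F_{G-v}(U,\pi)\neq\emptyset$, it is a block of $\pi$. Put $U'=U\setminus Q$ and $\pi'=\pi\setminus\{Q\}$.

No path between two vertices outside $Q$ meets $Q$. Hence $G-Q$ is connected, and
$$\mathcal G=\{Q\cup W':W'\in\mathcal F_{G-Q}(U',\pi')\}$$
is the family of all $W\supseteq U$ for which $\pi_U(W)$ restricts to $\pi'$ on $U'$.

For $B\in\pi'$, let $\pi_B$ be obtained from $\pi$ by merging $Q$ and $B$. Then $\mathcal G$ is the disjoint union of $\mathcal F_G(U,\pi)$ and the families $\mathcal F_G(U,\pi_B)$. Each of the latter is upward closed in $\mathcal G$. So (1) gives an exact sequence
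$$H^k(\mathcal G)\to H^k(\mathcal F_G(U,\pi))\to\bigoplus_{B\in\pi'}H^{k+1}(\mathcal F_G(U,\pi_B)).$$

If the right term is nonzero, some $(U,\pi_B,k+1)$ is a witness of weight $w$ with fewer blocks, and induction gives (a) and (b).

Otherwise $(U',\pi',k-|Q|)$ is a witness for $G-Q$ of weight $w-|Q|-1$. By (a), for every $r'\notin Q$ there is a CDS $D(r')$ of $G-Q$ that contains $U'+r'$ and has size at most $w-|Q|-2$. The CDS $D(v)\cup Q$ of $G$ proves (b), and it proves (a) when $r\in Q$. When $r\notin Q$, the CDS $D(r)\cup Q\cup\{v\}$ proves (a). ∎

**Proof of Theorem 1.** First, deleting all free vertices from a CDS $D$ leaves a CDS $D'$. To see this, join two vertices by a shortest path among those with interior in $D$. This path is induced, so its interior has no free vertex and lies in $D'$. As $G$ is not complete, $D'\ne\emptyset$. These paths then show that $D'$ is connected and dominating.

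By Theorem 5, there is a witness $(U,\pi,k)$ of weight $w=\operatorname{depth}S/J_G$. By Lemma 6, $U$ contains all free vertices. Deleting them from the CDS of Proposition 7(a) gives $\gamma_c(G)\le w-1-f(G)$.

Now let $f(G)\le1$. If $U=V$, then $w=n+1\ge\gamma_c(G)+3$, because the non-leaves of a spanning tree form a CDS. If $U\ne V$, apply Proposition 7(b) to a component containing the free vertex, or to any component if there is no free vertex. This gives $\gamma_c(G)\le w-2-f(G)$. ∎

## 4. Depth six

Let $U\ne V$, and suppose that $G[U]$ has components $Q_1,\dots,Q_c$ with $c\ge2$. Define the simplicial complex
$$\Lambda_U=\{A\subseteq V\setminus U:\ U\text{ is not contained in one component of }G[U\cup A]\}.$$
The family of all subsets of $V\setminus U$ is acyclic, so (1) gives
$$H^{|U|+j+1}(\mathcal F_G(U,\{U\}))\cong H^j(\Lambda_U).\tag{3}$$
If $c=2$, the only other partition with a nonempty family is $\{Q_1,Q_2\}$, and by definition
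$$H^{|U|+j}(\mathcal F_G(U,\{Q_1,Q_2\}))\cong H^j(\Lambda_U).\tag{4}$$
In both (3) and (4), a nonzero group gives a witness of weight $|U|+j+2$.

**Lemma 8.** With this notation:

1. $H^0(\Lambda_U)\ne0$ if and only if $U$ is of type I.
2. If $c=2$, then $H^1(\Lambda_U)\ne0$ if and only if $U$ is of type II.
3. If $|U|=c=2$, then $H^2(\Lambda_U)\ne0$ if and only if $U$ is of type IV.
4. If $|U|=c=3$ and $H^1(\Lambda_U)\ne0$, then $U$ is of type III.
5. If $|U|=c=3$, there is a witness $(U,\pi,4)$ with $|\pi|=2$ if and only if $U$ is of type III.

*Proof.* Write $\Lambda=\Lambda_U$. Recall that $H^0(\Lambda)\ne0$ means $\Lambda=\{\emptyset\}$, and $H^1(\Lambda)\ne0$ means that $\Lambda$ has at least two components. Part 1 is immediate.

*Part 2.* The vertex set of $\Lambda$ is $Z_1\cup Z_2\cup Z_\emptyset$. Both $Z_1\cup Z_\emptyset$ and $Z_2\cup Z_\emptyset$ are faces. The remaining edges of $\Lambda$ are the non-edges of $G$ between $Z_1$ and $Z_2$. So $\Lambda$ is disconnected exactly under the conditions of type II.

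*Part 3.* Let $\Lambda_0$ be the union of the two simplices just described. Then $H^2(\Lambda_0)=0$. If $M$ has no edge, then $\Lambda=\Lambda_0$ and $q=0$, so both conditions fail. Otherwise $\Lambda$ is connected, and (1) gives
$$0\to H^1(\Lambda_0)\to H^2(\Lambda\setminus\Lambda_0)\to H^2(\Lambda)\to0 .$$
The first term has dimension $1$ if $Z_\emptyset=\emptyset$, and is zero otherwise.

The family $\Lambda\setminus\Lambda_0$ has no sets of size less than $2$. So the middle term is the space of cocycles $\varphi$ on the edges of $M$, which we orient from $Z_1$ to $Z_2$. The triangles of $\Lambda\setminus\Lambda_0$ are of two kinds.

- The union of two edges of $M$ with a common vertex. This forces $\varphi$ to agree on the two edges.
- A set $\{a,b,x\}$, where $ab\in E(M)$ and $x\in Z_\emptyset$ is non-adjacent in $G$ to at least one of $a,b$. This forces $\varphi(ab)=0$.

Hence the middle term has dimension $q$, which proves part 3.

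*Part 4.* The vertices of $\Lambda$ are the vertices outside $U$ with at most two neighbours in $U$. Call those with at most one neighbour in $U$ *light*. The light vertices are pairwise joined in $\Lambda$. So are the vertices within each of $Z_{12},Z_{13},Z_{23}$.

Since $\Lambda$ is disconnected, some component has no light vertex. After renumbering, that component contains $Z_{12}\ne\emptyset$. Thus no light vertex is joined in $\Lambda$ to a vertex of $Z_{12}$. This forces every light vertex to lie in $Z_3$ and to be adjacent in $G$ to all of $Z_{12}$. So $U$ is of type III.

*Part 5.* Write $U=\{u_1,u_2,u_3\}$, $\pi=\{\{u_1,u_2\},\{u_3\}\}$ and $\mathcal F=\mathcal F_G(U,\pi)$. Then $U\notin\mathcal F$, and the members of size $4$ are the sets $U+a$ with $a\in Z_{12}$. So $H^4(\mathcal F)$ is the space of cocycles $\sum_{a\in Z_{12}}\varphi(a)\,e_a\wedge e_U$.

For distinct $a,a'\in Z_{12}$ we have $U+a+a'\in\mathcal F$, which forces $\varphi(a)=\varphi(a')$. For $a\in Z_{12}$ and $b\notin U\cup Z_{12}$, the set $U+a+b$ lies in $\mathcal F$ exactly when

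- $b\in Z_\emptyset\cup Z_1\cup Z_2$, or
- $b\in Z_3$ and $b$ is not adjacent to $a$.

Such a set forces $\varphi(a)=0$. There are no other constraints. So a nonzero cocycle exists exactly when $U$ is of type III for this numbering. ∎

**Proof of Theorem 3.** By Lemma 8 and (3), every set of one of the four types gives a witness whose weight is its value. Together with the witness having $U=V$, this shows $\operatorname{depth}S/J_G\le\nu$.

Conversely, let $(U,\pi,k)$ be a witness of weight $w\le6$. We show $\nu\le w$. By Lemma 6 we may assume $U\ne V$ and $c\ge2$.

Suppose first that $|\pi|=1$ or $c=2$. By (3) and (4), $w=|U|+j+2$ with $H^j(\Lambda_U)\ne0$, so $j\le2$. Lemma 8 gives the following cases.

- If $j=0$, then $U$ is of type I.
- If $j=1$ and $c=2$, then $U$ is of type II.
- If $j=1$ and $c\ge3$, then $|U|=c=3$ and $U$ is of type III.
- If $j=2$, then $|U|=c=2$ and $U$ is of type IV.

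In each case the value is $w$.

Now suppose that $|\pi|\ge2$ and $c\ge3$. If $k>|U|$, then $|U|=3$, $k=4$, $|\pi|=2$ and $w=6$. By Lemma 8(5), $U$ is of type III.

If $k=|U|$, then $e_U$ is a cocycle and $\pi$ is the partition into components of $G[U]$. So $|U|=c=3$ and $w=6$. The cocycle condition says that every vertex outside $U$ has at least two neighbours in $U$. If all of them have three, $U$ is of type I, with value $5$. Otherwise $U$ is of type III. ∎

## 5. Sharpness

If $T$ is an inclusion-minimal disconnecting set of a connected graph, then $V\setminus T$ is of type I. By Lemma 8(1) and (3),
$$\operatorname{depth}S/J_G\le n+2-|T|.\tag{5}$$
The bound of [BN] is the case where $T$ has minimum size.

Equality holds in Theorem 1 for the following graphs, which cover every value of $f$.

- **Cycles of length $n\ge4$.** Here $f=0$ and $\gamma_c=n-2$. The depth is at most $n$ by (5).
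- **A 4-cycle with a pendant edge.** Here $f=1$ and $\gamma_c=2$. The depth is at most $5$, by (5) applied to the two cycle neighbours of the attachment vertex.
- **Connected non-complete block graphs**, including all trees with $n\ge3$. Every non-free vertex is a cut vertex and so lies in every CDS. Hence $f+\gamma_c+1\ge n+1$. The depth is at most $n+1$ by Lemma 6.

**Proof of Theorem 2.** Put $L=\log_2n$. With probability tending to $1$, the graph $G$ is connected and non-complete. Theorem 1 then gives the middle inequality.

For the first inequality, let $k=\lfloor L-3\log_2L\rfloor$. The probability that some $k$-set is dominating is at most
$$n^k(1-2^{-k})^{n-k}\le\exp\bigl(L^2-(1-o(1))L^3\bigr)=o(1).$$

For the last inequality, put $c=\lceil\sqrt L\rceil+1$ and $s=c^2=L+O(\sqrt L)$. Let $P$ be the disjoint union of $c$ cliques of size $c$. Let $X$ count the injections $V(P)\to V$ that embed $P$ as an induced subgraph.

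Each injection succeeds with probability $2^{-\binom s2}$. The proportion of pairs of injections whose images share exactly $j$ vertices is at most $(s^2/n)^j$. For such a pair the two events are independent if $j\le1$, and in general their joint probability is at most $2^{-2\binom s2+\binom j2}$. Hence
$$\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\sum_{j=2}^s\Bigl(\frac{s^2\,2^{s/2}}{n}\Bigr)^j=o(1).$$
So $X\ge\frac12\mathbb EX$ with probability tending to $1$.

Call an embedding *bad* if some vertex outside its image has neighbours in at most one of the $c$ cliques. Since $c(c-1)\ge L+\sqrt L$, the expected number of bad embeddings is at most
$$n\,c\,2^{-c(c-1)}\,\mathbb EX\le c\,2^{-\sqrt L}\,\mathbb EX=o(\mathbb EX).$$
By Markov's inequality, with probability tending to $1$ some embedding is not bad.

Let $U$ be its image and let $\pi$ be the partition into the $c$ cliques. Adding any vertex to $U$ merges two blocks, so $\mathcal F_G(U,\pi)=\{U\}$. Thus $(U,\pi,s)$ is a witness over every field, of weight $s+c=L+O(\sqrt L)$. ∎

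## 6. Dependence on the characteristic

Let $H$ be a bipartite graph with parts $A,B$ and at least one edge. Let $\Delta$ be its complex of independent sets, so that $\mathbb K[\Delta]$ is the quotient by the monomial edge ideal of $H$. Form a connected graph $\widehat H$ from $H$ by adding two vertices $a,b$ and making $A+a$ and $B+b$ cliques.

**Proposition 9.** Over every field,
$$\operatorname{depth}S/J_{\widehat H}=\operatorname{depth}\mathbb K[\Delta]+4,\qquad \operatorname{reg}S/J_{\widehat H}=\operatorname{reg}\mathbb K[\Delta]+2.$$

*Proof.* The vertices $a,b$ are free. By Lemma 6, a witness with $U\ne V$ has $U=F\cup\{a,b\}$ with $F\in\Delta$. Conversely, each such $U$ is a proper subset of $V$ inducing two components, and $\Lambda_U=\operatorname{link}_\Delta F$.

By (3) and (4), each pair $(F,j)$ with $H^j(\operatorname{link}_\Delta F)\ne0$ gives two witnesses of weight $|F|+j+4$, and all witnesses with $U\neq V$ arise in this way. In the regularity formula of Theorem 5, the one-block witness contributes $j+2$ and the other contributes at most $j+2$.

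By (2), $\operatorname{depth}\mathbb K[\Delta]$ is the minimum of $|F|+j$ over these pairs, and $\operatorname{reg}\mathbb K[\Delta]$ is the maximum of $j$.

Finally, the witness with $U=V$ contributes $1$ to the regularity. Its weight is $|A|+|B|+3$. This is at least $\operatorname{depth}\mathbb K[\Delta]+4$, because $H$ has an edge. ∎

**Proof of Theorem 4.** Dalili and Kummini [DK, Example 4.8] give a bipartite graph whose edge ideal has characteristic-dependent regularity. With Proposition 9, this proves the assertion on regularity.

For the depth, we may assume $m\ge d$. Put $e=d-6\ge1$. Let $N$ be a finite triangulation of the Moore space obtained by attaching an $(e+1)$-cell to the $e$-sphere by a map of degree $p$. In characteristic $p$, its reduced cohomology is nonzero exactly in degrees $e$ and $e+1$. In all other characteristics it vanishes.

We use the standard realization of a suspension as the independence complex of a bipartite graph (see [NR]), with each vertex repeated $m$ times. Let
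$$A=\operatorname{Vert}(N)\times[m],\qquad B=\operatorname{Facets}(N)\times[m],$$
and join $(x,i)$ to $(\sigma,i')$ in $H$ exactly when $x\notin\sigma$.

If a face $F\in\Delta$ contains some but not all copies of a vertex or facet of $N$, then its link is a cone. So every nonempty face whose link has cohomology has size at least $m$.

It remains to consider $F=\emptyset$. Let $N'$ be the complex of subsets of $A$ that project to faces of $N$. The simplicial retraction $(x,i)\mapsto(x,1)$ is contiguous to the identity, so $N'\simeq N$.

For fixed $A'\subseteq A$, the sets $B'\subseteq B$ with $A'\cup B'\in\Delta$ are all the subsets of the set of common non-neighbours of $A'$ in $B$. That set is nonempty exactly when $A'\in N'$. Hence $2^A\setminus N'$ is upward closed in $\Delta$. Its complement in $\Delta$ is acyclic, as one sees by filtering by $|A'|$. Applying (1) twice gives
$$H^j(\Delta)\cong H^j(2^A\setminus N')\cong H^{j-1}(N')\cong\widetilde H^{j-2}(N;\mathbb K).$$

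By (2), $\operatorname{depth}\mathbb K[\Delta]=e+2=d-4$ in characteristic $p$, and $\operatorname{depth}\mathbb K[\Delta]\ge m$ in every other characteristic. By Proposition 9, the graph $G=\widehat H$ has the required depths. ∎

By the Auslander–Buchsbaum formula, the projective dimension of $J_G$ can therefore differ between two characteristics by an arbitrarily large amount.
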